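\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Zh{\mathbb Z_h}
\def\eps{\varepsilon}
\def\one{\mathbf 1}

\begin{document}
\title[Second-order approximations to scale functions]{Second-order Markov chain approximations to scale functions of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every spectrally negative L\'evy process we construct an explicit upwards skip-free chain, on a lattice of spacing $h$, whose scale functions converge at second order. Away from the origin, the error is $O(h^2)$ uniformly for $Z^{(q)}$ and in mean for $W^{(q)}$. It is $O(h^2)$ uniformly for $W^{(q)}$ wherever the L\'evy measure has a bounded density. Nothing is assumed about the small jumps. The recursion is that of Mijatovi\'c, Vidmar and Jacka, who obtained the order $h^{2-\alpha}$ for jumps of index $\alpha\in(1,2)$; only its nonnegative coefficients change. For singular L\'evy measures we give uniform rates, together with matching worst-case lower bounds for all schemes that use finitely many moments per cell. We also determine the leading error term of the earlier chain, without its authors' assumption on the L\'evy measure.
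\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a spectrally negative L\'evy process, not having monotone paths, with Laplace exponent
\[
\psi(\beta)=\tfrac12\sigma^2\beta^2+\mu\beta+\int_{(0,\infty)}\big(e^{-\beta r}-1+\beta r\one_{\{r\le1\}}\big)\Pi(dr).
\]
Thus $\Pi$ governs the absolute sizes of the jumps. Fix $q\ge0$. Exit problems for $X$ are solved by the scale function $W=W^{(q)}$, which vanishes on $(-\infty,0)$ and has Laplace transform $1/(\psi-q)$, and by $Z(x)=1+q\int_0^xW(y)dy$; see \cite{KKR}.

Mijatovi\'c, Vidmar and Jacka \cite{MVJ} compute these functions by replacing $X$ with an upwards skip-free chain on $\Zh:=h\mathbb Z$. Their algorithm adds nonnegative numbers only and never evaluates $\psi$. Its order is $h^2$ when there are no jumps and $h$ when the jumps are summable. For non-summable jumps they prove the order $h^{2-\alpha}$, assuming upper and lower power bounds of index $\alpha\in(1,2)$ on $\Pi$ near zero. This order degenerates as $\alpha\uparrow2$. Our purpose is to show that a different chain avoids the loss altogether.

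The chain is as follows. For $t\in[0,1]$ put
\[
\xi(t):=\sigma^2+\int_{(0,t]}r^2\,\Pi(dr),\qquad \kappa(t):=\int_{(t,1]}r\,\Pi(dr),\qquad q_t:=q+\Pi((t,\infty)).
\]
For small $h>0$ let
\[
S:=\xi(5h),\quad T:=\int_{(0,5h]}r^3\,\Pi(dr),\quad L:=1+|\mu|+\kappa(5h),\quad
\theta:=\one_{\{S\le3hL\}},\quad \eta:=\frac{3\theta S}{hL}\in[0,9].
\]
Write $\Lambda(u):=(1-|u|)^+$ and $b(r):=r^3-3\theta hr^2-\eta h^2r$. For integers $j\ge2$ set
\[
\nu_j(r):=\Lambda\Big(\frac rh-\theta-j\Big)\times
\begin{cases}b(r)/((j^3-j)h^3),&5h<r\le1,\\ 1,&r>1,\end{cases}
\]
\[
c_j:=\int_{(5h,1]}\nu_j\,d\Pi+\frac{T}{1320h^3}\one_{\{j=11\}},\qquad d_j:=\int_{(1,\infty)}\nu_j\,d\Pi,
\]
and define $p_\pm$ by
\begin{equation}\label{eq:p}
h(p_+-p_-)=\mu-\theta hq_1+h\sum_j jc_j,\qquad h^2(p_++p_-)=\xi(1)+2\theta h\mu-h^2\sum_j j^2c_j.
\end{equation}
The chain $X^h$ jumps by $h$ at rate $p_+$, and by $-jh$ at rate $\lambda_j$, where $\lambda_1:=p_-$ and $\lambda_j:=c_j+d_j$ for $j\ge2$. These rates are nonnegative for all small $h$ (Lemma~\ref{lem:pos}). The $q$-scale function $W_h$ of $X^h$ vanishes at negative arguments and satisfies \cite[Section~3]{MVJ}
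\begin{equation}\label{eq:rec}
W_h(nh)=\frac1{hp_+}+\frac1{p_+}\sum_{k=1}^n\Big(q+\sum_{j\ge k}\lambda_j\Big)W_h((n-k)h),\qquad n\ge0.
\end{equation}
For $x\in\Zh$ we approximate $W(x)$ and $Z(x)$ respectively by
\[
V_h(x):=W_h(x-(1-\theta)h),\qquad Y_h(x):=1+qh\Big(\tfrac12V_h(x)+\sum_{y\in\Zh,\,y<x}V_h(y)\Big).
\]

\subsection{Overview of main results}
Throughout, $a>0$, the set $K\subset(0,a]$ is compact, and $x$ ranges over lattice points. Define
\[
\phi(s):=1+\sigma^2s+\int_{(0,1]}(r\wedge sr^2)\,\Pi(dr),\qquad g(s):=s^{-1}+\int_{(0,1]}(r\wedge s^{-1})\,\Pi(dr).
\]

\begin{theorem}\label{thm:main}
For every spectrally negative L\'evy process $X$ and every $q\ge0$, the following hold as $h\downarrow0$.
\begin{enumerate}[(i)]
\item Uniformly on $(0,a]$, $V_h(x)/W(x)=1+O(h/x)$ and $Y_h(x)-Z(x)=O(h)$.
\item $\max_{x\in K}|Y_h(x)-Z(x)|=O(h^2)$ and $h\sum_{x\in K}|V_h(x)-W(x)|=O(h^2)$.
\item If $\Pi$ has a bounded density on some neighbourhood of $K$, then
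\[\max_{x\in K}|V_h(x)-W(x)|=O(h^2).\]
\item With no condition on $\Pi$, $\max_{x\in K}|V_h(x)-W(x)|=O(R(h))$, where $R(h):=h^2\int_0^{1/h}\phi(s)^{-2}ds$.
\item If $X$ has finite variation, then $V_h^\sharp(x):=\frac14\big(9V_h(x-h)-6V_h(x-2h)+V_h(x-3h)\big)$ satisfies $\max_{x\in K}|V^\sharp_h(x)-W(x)|=O(R^\sharp(h))$, where $R^\sharp(h):=h^2\int_1^{1/h}g(s)ds$.
\end{enumerate}
\end{theorem}

We have $R(h)=o(h)$ under infinite variation and $R^\sharp(h)=o(h)$ under finite variation. The table compares the resulting uniform orders for $W$ on $K$ with those of \cite[Theorem~1.1]{MVJ}. In it, ``index $\alpha$'' means $\Pi((t,1])\asymp t^{-\alpha}$ as $t\downarrow0$.
\begin{center}\small
\begin{tabular}{|l|c|c|c|}\hline
 & \cite{MVJ} & $\Pi$ arbitrary near $K$ & bounded density near $K$\\\hline
$\sigma>0$, $0<\kappa(0)<\infty$ & $h$ & $h^2$ & $h^2$\\
$\sigma>0$, index $\alpha\in(1,2)$ & $h^{2-\alpha}$ & $h^2$ & $h^2$\\
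$\sigma=0$, $\Pi$ finite & $h$ & $h^2\log(1/h)$ & $h^2$\\
$\sigma=0$, index $\alpha\in(0,1)$ & $h$ & $h^{2-\alpha}$ & $h^2$\\
$\sigma=0$, index $\alpha\in(1,3/2)$ & $h^{2-\alpha}$ & $h^{2\alpha-1}$ & $h^2$\\
$\sigma=0$, index $3/2$ & $h^{1/2}$ & $h^2\log(1/h)$ & $h^2$\\
$\sigma=0$, index $\alpha\in(3/2,2)$ & $h^{2-\alpha}$ & $h^2$ & $h^2$\\
$\kappa(0)=\infty$, nothing further & no rate & $R(h)=o(h)$ & $h^2$\\\hline
\end{tabular}
\end{center}

One would like the uniform order $h^2$ for all $\Pi$. This is impossible for a wide class of methods. Call a method \emph{of finite degree} if, for some $n$, its output at mesh $h$ depends on $\Pi|_{(1,\infty)}$ only through the moments of order $0,\dots,n$ of this measure over the cells $(jh/2,(j+1)h/2]$. Our method and that of \cite{MVJ} are both of finite degree. Put
\[
\psi_\alpha(\beta):=\beta-\beta^\alpha,\quad p:=2-\alpha\quad(0<\alpha<1);\qquad
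\psi_\alpha(\beta):=\beta^\alpha,\quad p:=2\alpha-1\quad(1<\alpha<\tfrac32).
\]
For a probability measure $\pi$ on $(3/2,2)$, let $X^\pi$ have Laplace exponent $\psi_\alpha(\beta)+\int(e^{-\beta r}-1)\pi(dr)$.

\begin{theorem}\label{thm:lower}
Let $\mathrm{err}(\pi,h)$, where $2/h\in\mathbb N$, be the absolute error of a method of finite degree in computing $W(2)$ for $X^\pi$. Then $\liminf_{h\downarrow0}h^{-p}\sup_\pi\mathrm{err}(\pi,h)>0$. Moreover, there is a single $\pi$ with $\limsup_{h\downarrow0}h^{-p}(\log h)^2\,\mathrm{err}(\pi,h)>0$. The approximations $V_h$ (for $\alpha>1$) and $V_h^\sharp$ (for $\alpha<1$) achieve $\sup_\pi\mathrm{err}(\pi,h)=O(h^p)$.
\end{theorem}

Our last result concerns the chain of \cite{MVJ} itself, whose scale functions we denote by $\tilde W_h$ and $\tilde Z_h$. Let $[r]\in\Zh$ be determined by $r-[r]\in(-h/2,h/2]$, let $\iota:=\one_{\{\sigma=0\}}$, and put
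\[
v_h:=\int_{(h/2,1]}\big([r]^2-r^2+\iota h[r]\big)\Pi(dr)=O(h\kappa(h/2)).
\]

\begin{theorem}\label{thm:old}
Suppose only that $\kappa(0)=\infty$. Then, uniformly in $x\in K$,
\begin{align*}
\tilde W_h(x-h)-W(x)&=-\tfrac12v_h\,(W'*W')(x)+o(|v_h|)+O(h),\\
\tilde Z_h(x)-Z(x)&=-\tfrac12qv_h\,(W*W')(x)+o(|v_h|)+O(h),
\end{align*}
and $W'*W'$ is bounded away from $0$ and $\infty$ on $K$. If $\sigma=0$ and $\Pi$ has a nonincreasing density on $(0,1]$, then $v_h\asymp h\kappa(h/2)$.
\end{theorem}

\begin{remark}
(1) On compact sets, Theorem~\ref{thm:old} removes Assumption~1.1 of \cite{MVJ}. It also proves the sharpness of their rate for $\sigma=0$, $\kappa(0)=\infty$, which is not established there. Hence the gain in Theorem~\ref{thm:main} does require a new chain.

\noindent(2) When $\Pi=0$ the two chains coincide, and the error is in general of exact order $h^2$ \cite[Section~5]{MVJ}. So the exponent in Theorem~\ref{thm:main}(iii) cannot be raised.

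\noindent(3) Since $p\downarrow1$ as $\alpha\to1$, no method of finite degree has a uniform order $h^{1+c}$, with a fixed $c>0$, for every $X$.
\end{remark}

\subsection{Overview of the literature}
The closest work is \cite{MVJ}. From it we take the use of skip-free chains, whose fluctuation theory is due to Vidmar \cite{V}, and the plan of comparing inversion integrals through a difference estimate and a coercivity estimate. Laplace inversion methods are surveyed in \cite{KKR}. Methods for phase-type or rational jumps appear in \cite{EY,I,AP}. In the compound Poisson setting, Gr\"ubel and Hermesmeier \cite{GH} accelerate lattice approximations by extrapolation.

Matching moments of the jumps is a familiar device. Two moments are matched in \cite{AR} and, for Markov chains, in \cite{MP}. Three or more are matched by Tankov \cite{T} in the weak approximation of stochastic differential equations. Shifting a one-sided difference operator by one site underlies the shifted Gr\"unwald formula \cite{MT} and its extension to one-sided L\'evy processes \cite{BKT}. When $\theta=1$, our drift term is the shifted second-order backward difference.

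The effect of irregularities of $\Pi$ on scale functions and potential densities is studied through convolution series in \cite{CKS,DS}. The telescoping integral in Lemma~\ref{lem:U} was suggested by the treatment of convex Volterra kernels by Shea and Wainger \cite{SW}.

\subsection{Organisation of the paper}
Section~\ref{sec:setting} checks that the chain exists and fixes notation. Section~\ref{sec:rates} proves Theorem~\ref{thm:main}. Theorems~\ref{thm:lower} and~\ref{thm:old} are proved in Sections~\ref{sec:lower} and~\ref{sec:old}. Section~\ref{sec:end} contains concluding remarks.

\section{Setting and general notation}\label{sec:setting}
\subsection{General notation}
The mesh $h$ is always sufficiently small. Constants in $O$, $\lesssim$ and $\asymp$ may depend on $X$, $q$, $a$, $K$ and on the parameters $\eps,\gamma,k$ below. They never depend on $h$, $x$, $r$ or $\beta$. A hat denotes the two-sided Laplace transform, $\hat\nu(\beta)=\int e^{-\beta y}\nu(dy)$. The \emph{lattice transform} of a function $f$ on $\Zh$ is $h\sum_xe^{-\beta x}f(x)$.

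The function $\phi$ is concave and nondecreasing, $\phi(0)=1$, and
\begin{equation}\label{eq:phi}
\phi'(s)=\xi(1\wedge s^{-1})\quad\text{for a.e. }s>0.
\end{equation}
It is bounded exactly when $X$ has finite variation. If $\sigma=0$, then $\mu_0:=\mu+\kappa(0)\in(0,\infty]$. By dominated convergence, $t\kappa(t)\to0$ as $t\downarrow0$.

We use two known facts. First, an upwards skip-free compound Poisson process on $\Zh$ with Laplace exponent $\varphi$ has a nonnegative $q$-scale function with lattice transform $e^{\beta h}/(\varphi(\beta)-q)$. This holds whenever $\Re\beta$ exceeds the largest nonnegative root of $\varphi=q$; see \cite{V} and \cite[Sections~3 and~5]{MVJ}.

Second, $W$ is continuous and strictly increasing on $(0,\infty)$, and
\[
W(x)/W(x+y)=\mathsf E\big[e^{-qT_y};\ \inf\nolimits_{t\le T_y}X_t\ge-x\big],\qquad x,y>0,
\]
where $T_y$ is the first passage time above $y$ \cite{KKR}. The right side is nondecreasing in $x$, so $\log W$ is concave on $(0,\infty)$.

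\subsection{The approximation}
\begin{lemma}\label{lem:pos}
All $c_j,d_j$ are nonnegative, and $p_\pm\gtrsim\phi(1/h)/h$.
\end{lemma}
\begin{proof}
For $r>5h$ we have $b(r)\ge r(r^2-3hr-9h^2)>0$, which gives the first claim. Also $\phi(1/h)\le5\phi(1/(5h))\le5L+S/h$. From \eqref{eq:p},
\[
2h^2p_-=\xi(1)+(2\theta-1)h\mu+\theta h^2q_1-h^2\sum_jj(j+1)c_j.
\]
The contribution of $T$ to the subtracted term is $T/(10h)\le S/2$.

For $z\ge2$, the linear interpolant of $1/z$ between consecutive integers is at most $z^{-1}\big(1+\frac1{4z(z-1)}\big)$. Apply this with $z=u-\theta-1$, where $u=r/h$ and $5h<r\le1$. We get
\[
\sum_jj(j+1)\nu_j(r)\le
\begin{cases}
u^2+\frac{u^2}{u-1}+\frac{u^3}{4(u-1)^2(u-2)}\le u^2+\frac75u,&\theta=0,\\[2pt]
u^2\big(1-\frac1{u-2}+\frac1{4(u-2)^2}\big)\le u^2-u,&\theta=1.
\end{cases}
\]
If $\theta=0$, then $S>3hL$. The last two displays and \eqref{eq:p} give $2h^2p_\pm\ge S/2-\frac75hL\ge S/30$, as required.

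If $\theta=1$, then $S\le3hL$. Since $hL\to0$, we may assume $\sigma=0$. Then $2hp_-\ge\mu+\kappa(5h)\gtrsim L$, because $\mu_0>0$. Finally $h\sum_jj\nu_j(r)\to r$ for each $r\le1$. By Fatou's lemma $\liminf h(p_+-p_-)\ge\mu_0>0$, so $p_+\ge p_-$.
\end{proof}

Put $\nabla_1:=\sinh(\beta h)/h$, $\nabla_2:=(\cosh(\beta h)-1)/h^2$ and
\[
G_j:=e^{-\beta jh}-1+jh\nabla_1-j^2h^2\nabla_2=-\tfrac16(j^3-j)h^3\beta^3+\cdots.
\]
By \eqref{eq:p}, the Laplace exponent $\psi^h$ of $X^h$ satisfies
\begin{equation}\label{eq:psih}
\psi^h-q=(\mu-\theta hq_1)\nabla_1+(\xi(1)+2\theta h\mu)\nabla_2+\sum_jc_jG_j+\sum_jd_je^{-\beta jh}-q_1.
\end{equation}

For $r>5h$ let $Q_r:=\sum_j\nu_j(r)\delta_{(j+\theta)h}$. This measure sits on the endpoints of the lattice cell containing $r$. Let $I$ denote linear interpolation on $\Zh$. Then $Q_rf=(If)(r)$ for $r>1$. For $r\le1$ we have $Q_rf=b(r)\,I(f/P)(r)$, where
\[
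P(y):=(y-\theta h)^3-h^2(y-\theta h)=y^3-3\theta hy^2+(3\theta-1)h^2y.
\]
Now $b(r)/P(r)=1+O(h^2/r^2)$, and $|(1/P)^{(i)}|\lesssim r^{-3-i}$ on the cell for $i\le2$. Hence, for all $r>5h$,
\begin{equation}\label{eq:mom}
Q_r1=1+O(h^2/r^2),\qquad Q_r(\cdot-r)=O(h^2/r).
\end{equation}
By Taylor's formula, whenever $f''$ is a locally finite measure,
\begin{equation}\label{eq:quad}
|Q_rf-f(r)|\lesssim h^2r^{-2}|f(r)|+h^2r^{-1}|f'(r+)|+h\,|f''|([r-h,r+h]).
\end{equation}

\section{Rates of convergence}\label{sec:rates}
\subsection{Method of proof, preliminary observations and notation}\label{sub:method}
We expand in the number of jumps larger than a small fixed level $\eps$. For the process without these jumps, the error far from the origin is found by moving the contour of integration. Near the origin, absolute convergence of the inversion integral can lose a logarithm, so we use a total variation estimate instead.

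Fix $\eps\in(0,1)$ with $17\eps\le\min K$. For part (iii) of Theorem~\ref{thm:main}, require also that $\Pi$ have a bounded density on the $17\eps$-neighbourhood of $K$. Put
\[
\Pi_*:=\Pi|_{(\eps,\infty)},\qquad \Pi_h:=\int Q_r\,\Pi_*(dr).
\]
The mass of $\Pi_h$ is bounded. Define
\[
A:=\psi-q,\quad B:=e^{-\theta\beta h}(\psi^h-q),\quad A_0:=A-\hat\Pi_*,\quad B_0:=B-\hat\Pi_h,\quad D:=B-A,\quad D_0:=B_0-A_0.
\]
The functions $A_0$ and $e^{\theta\beta h}B_0$ are entire. They are the exponents obtained on turning the large jumps into killing. In particular $1/A_0$ is the transform of a $q_\eps$-scale function $W_0$. The underlying process may be a pure upward drift; then $W_0$ is an exponential, and is still log-concave.

Fix $\gamma\ge1$ with $A_0(\gamma)>0$. Then $A(\gamma)>0$, and Lemma~\ref{lem:diff} will show that $B(\gamma)\ge B_0(\gamma)>0$. By convexity $\gamma$ exceeds the nonnegative roots of all four functions. So the transforms below converge absolutely on \emph{the line} $\beta=\gamma+is$, $s\in\mathbb R$, and none of the four functions vanishes there. For a measure $\nu$ put $\|\nu\|:=\int e^{-\gamma y}|\nu|(dy)$. This norm is submultiplicative under convolution.

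Let $H:=\frac h2\coth(\beta h/2)$. The lattice transforms of $V_h$ and $Y_h-1$ are $1/B$ and $qH/B$, and
\begin{equation}\label{eq:H}
\beta H=1+h^2\beta^2/12+O(h^4|\beta|^4)\qquad(h|\beta|\le5).
\end{equation}
For $k\ge1$ and $l\in\{0,1\}$, let $w_{k,l}$ have Laplace transform $\beta^{-l}A_0^{-k}$, and let $u_{k,l}$ have lattice transform $H^lB_0^{-k}$. Both vanish at negative arguments. Put $e_{k,l}:=u_{k,l}-w_{k,l}$ on $\Zh$. We omit $l$ when it is zero. Expanding $1/A$ and $1/B$ in geometric series for large real $\beta$ gives $V_h-W=\mathcal E_0$ and $Y_h-Z=q\mathcal E_1$, where
\begin{equation}\label{eq:exp}
\mathcal E_l=\sum_{k\ge0}(-1)^k\Big[\Pi_h^{*k}*e_{k+1,l}+(\Pi_h^{*k}-\Pi_*^{*k})*w_{k+1,l}\Big].
\end{equation}
On $[0,a]$ only the terms with $k\le2a/\eps$ contribute.

Finally, fix a smooth $\omega_0\ge0$ supported in $[-3\pi/2,3\pi/2]$ with $\sum_{n}\omega_0(\cdot+2\pi n)=1$. It equals $1$ on $[-\pi/2,\pi/2]$. Put $\omega(s):=\omega_0(hs)$. Lattice transforms have period $2\pi/h$ in $s$, so Fourier inversion gives
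\begin{equation}\label{eq:inv}
e^{-\gamma x}e_{k,l}(x)=\frac1{2\pi}\int_{\mathbb R}e^{isx}m_{k,l}\,ds,\qquad m_{k,l}:=\omega H^lB_0^{-k}-\beta^{-l}A_0^{-k}.
\end{equation}
For $(k,l)=(1,0)$ we take $x>0$, and the integral is a principal value. With $A,B$ in place of $A_0,B_0$ and $k=1$, the same formula represents $\mathcal E_l$.

\subsection{Estimating the difference of the exponents}
\begin{definition}
Let $t\in\{h/2,5h\}$. A signed measure $\rho=\rho_0+\int_{(t,\eps]}\rho_r\,\Pi(dr)$ is \emph{balanced at level $t$} if $\rho_0$ and all $\rho_r$ have total mass zero, and
\[
\operatorname{supp}\rho_0\subset[-3t,3t],\quad\|\rho_0\|\lesssim\xi(t)/t,\qquad \operatorname{supp}\rho_r\subset[-2r,2r],\quad\|\rho_r\|\lesssim r.
\]
\end{definition}
Write $\Theta:=e^{2\eps|\Re\beta|}$. Since the masses vanish, $|\hat\rho_0|\lesssim|\beta|\xi(t)\Theta$ and $|\hat\rho_r|\lesssim(r\wedge|\beta|r^2)\Theta$. Therefore
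\begin{equation}\label{eq:rho}
|\hat\rho(\beta)|\lesssim\phi(|\beta|)\Theta\qquad(h|\beta|\le5).
\end{equation}
From now on $\tau$ denotes a measure on $[-2h,2h]$ with $\|\tau\|\lesssim1$, possibly different at each occurrence.

\begin{lemma}\label{lem:diff}
There is a $\rho$, balanced at level $5h$, such that
\begin{equation}\label{eq:struct}
D_0=h^2\beta^3\hat\rho+h^2\sum_{i=0}^3\beta^i\hat\tau.
\end{equation}
For complex $\beta$ with $|\beta|\ge1$ we have $|A_0'|\lesssim\phi(|\beta|)\Theta$. If also $h|\beta|\le5$, then
\[
|D_0|+|\beta D_0'|\lesssim h^2|\beta|^3\phi(|\beta|)\Theta,\qquad|B_0'|\lesssim\phi(|\beta|)\Theta.
\]
On the line, the same bounds hold for $A$, $D$ and $B$.
\end{lemma}
\begin{proof}
\emph{Step 1: decomposition.} By Taylor's formula with integral remainder, $e^{-\theta\beta h}\nabla_i=\beta^i\hat\tau$ and
\[
N:=e^{-\theta\beta h}(\nabla_1+2\theta h\nabla_2)-\beta=h^2\beta^3\hat\tau,\qquad M:=e^{-\theta\beta h}(1+\theta h\nabla_1)-1=h^2\beta^2\hat\tau.
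\]
For $5h<r\le1$ let $n_i:=\sum_j(jh)^i\nu_j(r)$. By \eqref{eq:mom},
\[
n_0=1+O(h^2/r^2),\qquad n_1=r-\theta h+O(h^2/r),\qquad r^2-n_2=2\theta hr+O(h^2).
\]
Consequently
\begin{equation}\label{eq:Nr}
\begin{split}
N_r&:=e^{-\theta\beta h}\big(-n_0+n_1\nabla_1+(r^2-n_2)\nabla_2\big)+1-\beta r\\
&\phantom{:}=rN+h^2\big(\beta^2\hat\tau+r^{-1}\beta\hat\tau+r^{-2}\hat\tau\big).
\end{split}
\end{equation}
Set
\begin{align*}
F_r&:=e^{-\theta\beta h}\Big(r^2\nabla_2+\sum_j\nu_j(r)G_j\Big)-(e^{-\beta r}-1+\beta r)=\hat Q_r-e^{-\beta r}+N_r,\\
F_0&:=e^{-\theta\beta h}\Big(S\nabla_2+\frac{TG_{11}}{1320h^3}\Big)-\tfrac12\sigma^2\beta^2-\int_{(0,5h]}(e^{-\beta r}-1+\beta r)\Pi(dr).
\end{align*}
Then \eqref{eq:psih} gives
\begin{equation}\label{eq:D0}
D_0=\mu N-q_1M+\int_{(\eps,1]}N_r\,\Pi(dr)+F_0+\int_{(5h,\eps]}F_r\,\Pi(dr).
\end{equation}
The first three terms have the form $h^2\sum_{i\le3}\beta^i\hat\tau$. Since $\sum_j(j^3-j)h^3\nu_j(r)=b(r)$ and $11^3-11=1320$, the power series of the others begin
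\begin{equation}\label{eq:third}
F_r=\tfrac16\eta h^2r\beta^3+\cdots,\qquad F_0=-\tfrac12\theta hS\beta^3+\cdots=-\tfrac16\eta h^2L\beta^3+\cdots.
\end{equation}

\emph{Step 2: kernels.} The function $F_r$ is the transform of a distribution on $[-h,r+h]$ which annihilates quadratic polynomials. Hence $F_r=\beta^3\hat{\mathcal K}_r$, where $\mathcal K_r$ is supported in that interval and $-\mathcal K_r(y)$ is the value of the distribution at $z\mapsto\frac12((z-y)^+)^2$.

To the part $Q_r-\delta_r$ apply \eqref{eq:quad}, both with this test function and with its $y$-derivative. The part corresponding to $N_r$ consists of point masses of size $O(r/h)$ in $[-h,2h]$ and of $r$ times a derivative at $0$. Thus, for almost all $y\in[-h,r+h]$,
\[
|\mathcal K_r(y)|\lesssim h^2+hr\one_{\{y\le2h\}},\qquad|\mathcal K_r'(y)|\lesssim h^2/r+h\one_{\{|y-r|\le h\}}+r\one_{\{y\le2h\}}.
\]
It follows that
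\begin{equation}\label{eq:K}
\int|\mathcal K_r|\,dy+\int|(y\mathcal K_r)'|\,dy\lesssim h^2r.
\end{equation}
Next, $T\le5hS$, so $F_0/\beta^2$ is the transform of a measure on $[-h,12h]$ with total variation $O(S)$. Its mass is zero by \eqref{eq:third}. So $F_0=\beta^3\hat{\mathcal K}_0$ with $|\mathcal K_0|\lesssim S\one_{[-h,12h]}$.

Put
\[
\rho_r:=h^{-2}\mathcal K_r(y)dy-\tfrac16\eta r\delta_0,\qquad\rho_0:=h^{-2}\mathcal K_0(y)dy+\tfrac16\eta L\delta_0.
\]
These have mass zero by \eqref{eq:third}, and $\eta L\le3S/h$. So they define a balanced $\rho$. The last two terms of \eqref{eq:D0} sum to $h^2\beta^3\big(\hat\rho-\frac16\eta(1+|\mu|+\kappa(\eps))\big)$. This proves \eqref{eq:struct}.

\emph{Step 3: bounds.} By \eqref{eq:K}, $|\hat\rho_r'|\lesssim(r^2\wedge r/|\beta|)\Theta$. Also $|\hat\rho_0'|\lesssim S\Theta$. Hence $\beta\hat\rho'$ obeys the bound \eqref{eq:rho}, and the estimates of $D_0$ and $D_0'$ follow from \eqref{eq:struct}. The formula
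\[
A_0'=\sigma^2\beta+\mu+\kappa(\eps)+\int_{(0,\eps]}r(1-e^{-\beta r})\Pi(dr)
\]
gives the bound for $A_0'$, and then for $B_0'=A_0'+D_0'$. On the line, $\hat\Pi_*'$ is bounded. Moreover, \eqref{eq:quad} with $f(y)=e^{-\beta y}$ and $f(y)=ye^{-\beta y}$ shows that $\hat\Pi_h-\hat\Pi_*$ and its derivative are $O(h^2|\beta|^2)$. This gives the last claim.
\end{proof}

\subsection{Coercivity}
\begin{lemma}\label{lem:coer}
On the line, $|A|,|A_0|\gtrsim|\beta|\phi(|\beta|)$. The same holds for $B$ and $B_0$ when $h|s|\le3\pi/2$.
\end{lemma}
\begin{proof}
For $v\ge0$ we have $1-\cos v+v-\sin v\gtrsim v\wedge v^2$. So there are $c,C>0$ with
\[
\Im A_0(is)-\Re A_0(is)\ge cs\phi(s)-Cs\qquad(s\ge1).
\]
Under infinite variation $\phi$ is unbounded, and this gives $|A_0(is)|\gtrsim s\phi(s)$ for large $s$. Under finite variation the same follows from $A_0(is)/(is)\to\mu_0>0$. By Lemma~\ref{lem:diff}, passing from $is$ to $\gamma+is$ changes $A_0$ by $O(\phi(s))$. Also $A-A_0$ is bounded on the line. Negative $s$ are covered by conjugation, and bounded $s$ by the absence of zeros.

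If $h|\beta|$ is below a small enough constant, Lemma~\ref{lem:diff} gives $|D|\le|A|/2$ and $|D_0|\le|A_0|/2$. In the remaining range, Lemma~\ref{lem:pos} gives
\[
\psi^h(\gamma)-\Re\psi^h(\gamma+is)\ge p_+(1-\cos sh)\gtrsim\phi(1/h)/h.
\]
As $\psi^h(\gamma)$ and $B-B_0$ are bounded, the lemma follows.
\end{proof}

Write $B_0=A_0(1+d)$, so that $(1+d)^{-1}=1-D_0/B_0$. The last two lemmas give, on the support of $\omega$,
\begin{equation}\label{eq:d}
|d|+|\beta d'|\lesssim h^2|\beta|^2,\qquad|1+d|\asymp1.
\end{equation}
Also $|\beta A_0'|\lesssim|A_0|$ on the whole line. The same statements hold for $A$ and $B$.

\subsection{A total variation estimate}
Let $U:=dW_0$, including any atom at zero. Then $\hat U=\beta/A_0$, $\|U\|<\infty$, and $w_2''=U*U$ as distributions on $\mathbb R$. Part (iii) of the next lemma is what allows us to make no assumption on the small jumps.

\begin{lemma}\label{lem:U}\leavevmode
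\begin{enumerate}[(i)]
\item $W(t)\asymp W_0(t)\asymp1/\phi(1/t)$ on bounded subsets of $(0,\infty)$.
\item $U*U$ has a locally bounded density on $(0,\infty)$. For $0<t\le1$ and $|y|\le3t$,
\[\|(\delta_y-\delta_0)*U*U\|\lesssim t\int_0^{1/t}\phi(s)^{-2}ds.\]
\item If $\rho$ is balanced, then $\|\rho*U*U\|\lesssim1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is standard; we give the short argument for $W$, that for $W_0$ being identical. For real $\beta\ge\gamma$ we have $A(\beta)\asymp\beta\phi(\beta)$, since $e^{-v}-1+v\asymp v\wedge v^2$ and, under finite variation, $\mu_0>0$. Hence $\int_0^\infty e^{-v}W(v/\beta)dv\asymp1/\phi(\beta)$. By monotonicity $W(t)\lesssim e^{\beta t}/\phi(\beta)$, and $\beta=\gamma+1/t$ gives the upper bound.

The same inequality gives $W(v/\beta)\lesssim e^{v/2}/\phi(\beta)$ for $\beta\ge2\gamma$. So, for a large fixed $v_0$, the range $v\le v_0$ carries at least half of the integral. Thus $W(v_0/\beta)\gtrsim1/\phi(\beta)$, and the lower bound follows by concavity of $\phi$.

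(ii) By log-concavity, $U$ has on $(0,\infty)$ the density $W_0\chi$, where $\chi\ge0$ is nonincreasing. This density is locally bounded, hence so is that of $U*U$. By (i), for bounded $t$,
\[
\chi(t)\le\frac2t\log\frac{W_0(t)}{W_0(t/2)}\lesssim\frac1t.
\]
Let $t_n:=2^nt$, and let $n_*$ be the first $n\ge0$ with $t_n\ge1$. Put $U_n:=U|_{[0,t_n]}$ for $n\le n_*$, and $U_{n_*+1}:=U$. Then
\[
U*U=U_0*U_0+\sum_{n=0}^{n_*}(U_{n+1}-U_n)*(U_{n+1}+U_n),
\]
and $\|U_{n+1}+U_n\|\lesssim1/\phi(1/t_n)$.

The density $f_n$ of $U_{n+1}-U_n$ is a product of two monotone functions, restricted to an interval. Therefore $\|df_n\|\lesssim1/(t_n\phi(1/t_n))$. For $n=n_*$ we use here that $\|U\|<\infty$ and that $e^{-\gamma z}W_0(z)$ is bounded. Since $\|(\delta_y-\delta_0)*f_n\|\lesssim|y|\,\|df_n\|$, we conclude that
\[
\|(\delta_y-\delta_0)*U*U\|\lesssim\sum_{n=0}^{n_*}\frac{t}{t_n\phi(1/t_n)^2}\le2t\int_0^{1/t}\phi(s)^{-2}ds.
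\]
The term $U_0*U_0$ has been absorbed in the summand $n=0$.

(iii) A measure $\nu$ of mass zero equals $\int(\delta_y-\delta_0)\nu(dy)$. By (ii), Tonelli's theorem and \eqref{eq:phi},
\[
\|\rho*U*U\|\lesssim\xi(t)\int_0^{1/t}\frac{ds}{\phi^2}+\int_{(t,\eps]}r^2\int_0^{1/r}\frac{ds}{\phi^2}\,\Pi(dr)\le\int_0^\infty\frac{\phi'}{\phi^2}\,ds\le1.\qedhere
\]
\end{proof}

\subsection{The process without large jumps}
\begin{proposition}\label{prop:far}
For $16\eps\le x\le a$ we have $e_{k,l}(x)=O(h^2)$. Each $w_{k,l}$ is twice continuously differentiable on $[16\eps,a]$.
\end{proposition}
\begin{proof}
For $s_0\ge1$ let $\ell(s):=(4\eps)^{-1}\log^+(|s|/s_0)$, and let $\Gamma$ be the curve $s\mapsto\gamma-\ell(s)+is$. Between $\Gamma$ and the line, where $|s|\ge s_0$, we have $|\beta|\asymp|s|$ and $\Theta\lesssim|s|^{1/2}$, with constants independent of $s_0$. By Lemma~\ref{lem:diff}, $A_0$ changes by $O(|s|^{1/2}\phi(|s|)\log|s|)$ along a horizontal segment of this region. So does $B_0$, if $h|s|\le\pi$. Hence, for a large fixed $s_0$, the lower bounds of Lemma~\ref{lem:coer} for $A_0$ and $B_0$ persist in the region.

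We may therefore move both inversion integrals to $\Gamma$:
\begin{equation}\label{eq:contour}
w_{k,l}(x)=\frac1{2\pi i}\int_\Gamma\frac{e^{\beta x}}{\beta^lA_0^k}\,d\beta,\qquad
u_{k,l}(x)=\frac1{2\pi i}\int_{\Gamma\cap\{h|s|\le\pi\}}\frac{e^{\beta x}H^l}{B_0^k}\,d\beta.
\end{equation}
For the first integral, the horizontal segments at height $\pm s$ contribute $O(s^{-1}\log s)\to0$. For the second, those at height $\pm\pi/h$ cancel by periodicity.

On $\Gamma$ we have $|e^{\beta x}|\lesssim|\beta|^{-4}$. So the first integral may be differentiated twice, and its part with $h|s|>\pi$ is $O(h^4)$. On the rest of $\Gamma$, Lemma~\ref{lem:diff} and \eqref{eq:H} give $|H^lB_0^{-k}-\beta^{-l}A_0^{-k}|\lesssim h^2|\beta|^{3/2}$. Integration completes the proof.
\end{proof}

\begin{proposition}\label{prop:near}
Uniformly on $[0,a]$, $e_{k,l}=O(h^2)$ if $k+l\ge3$, and $e_2=O(R(h))$. Moreover $h\sum_{x\in[0,a]}|e_2(x)|=O(h^2)$.
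\end{proposition}
\begin{proof}
By \eqref{eq:d} and coercivity, $|m_{2,0}|\lesssim(h^2\wedge|\beta|^{-2})\phi(|\beta|)^{-2}$. Its integral is $O(R(h))$, because $h\phi(1/h)^{-2}\le R(h)$. This bounds $e_2$.

Let $k\ge2$. By \eqref{eq:H} and \eqref{eq:d},
\begin{equation}\label{eq:split}
m_{k,l}=\omega\beta^{-l}A_0^{2-k}\hat\zeta+E,\qquad\hat\zeta:=-k\frac{D_0}{A_0^3}+\frac{lh^2}{12}\hat U^2,\qquad|E|\lesssim\frac{1\wedge h^4|\beta|^4}{|\beta|^{k+l}}.
\end{equation}
By \eqref{eq:struct}, $D_0/A_0^3=h^2\big(\hat\rho+\sum_{i\le3}\beta^{i-3}\hat\tau\big)\hat U^3$. Lebesgue measure on $[0,\infty)$ has transform $1/\beta$ and finite norm. So Lemma~\ref{lem:U}(iii) shows that $\zeta$ is a measure with $\|\zeta\|\lesssim h^2$. Multiplication by $\omega$ corresponds to convolution with $h^{-1}\check\omega_0(\cdot/h)$, where $\check\omega_0$ is a Schwartz function.

If $k+l\ge3$, then $\int|E|\,ds\lesssim h^2$. Also $\beta^{-l}A_0^{2-k}$ is the transform of a function which is $O(e^{\gamma x})$. So both terms of \eqref{eq:split} contribute $O(h^2)$ to \eqref{eq:inv}.

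Finally let $(k,l)=(2,0)$. We use the inequality $h\sum_{x\in\Zh}|f(x)|\le\int|f|+h\int|f'|$, valid for absolutely continuous $f$. For the inverse Fourier transform of $\omega\hat\zeta$, the right side is $O(\|\zeta\|)$. Next,
\[
E=A_0^{-2}\big[\omega\big((1+d)^{-2}-1+2d\big)-(1-\omega)\big].
\]
So by \eqref{eq:d}, $E(s)=h^2E_*(hs)$, with $|E_*(v)|\lesssim(1+|v|)^{-2}$ and $|E_*'(v)|\lesssim(1+|v|)^{-3}$. Thus $E_*$ and $vE_*$ are bounded in the Sobolev space $H^1(\mathbb R)$. By Plancherel and Cauchy--Schwarz, the inverse transform $f_*$ of $E_*$ has $\int|f_*|+\int|f_*'|\lesssim1$. The inverse transform of $E$ is $hf_*(\cdot/h)$, so it too contributes $O(h^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)--(iv)}\label{sub:proof}
For (i), let $m:=\omega/B-1/A$. By \eqref{eq:d} for $A$ and $B$,
\[
|m|+|\beta|\,|dm/ds|\lesssim\frac{1\wedge h^2|\beta|^2}{|\beta|\phi(|\beta|)}.
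\]
Let $h\le x\le a$. Since $s/\phi(s)$ is nondecreasing, the range $|s|\le1/x$ contributes $O(h^2x^{-2}/\phi(1/x))$ to $\int e^{isx}m\,ds$. On the complement we integrate by parts. The boundary terms have the same order, and the remaining integral is at most a constant times
\[
\frac1{x\phi(1/x)}\int_0^\infty(h^2\wedge s^{-2})\,ds=\frac{2h}{x\phi(1/x)}.
\]
Lemma~\ref{lem:U}(i) now gives the claim for $W$. The claim for $Z$ follows by integrating the bound $|\omega H/B-1/(\beta A)|\lesssim h^2\wedge|\beta|^{-2}$.

Now let $x\in K$, and consider \eqref{eq:exp}. The term $k=0$ is $O(h^2)$ by Proposition~\ref{prop:far}. Suppose $k+l\ge2$. Then the first summand is $O(h^2)$ by Proposition~\ref{prop:near}. Also $w_{k+1,l}''$ is the convolution of $U*U$ with a locally bounded function, so it is bounded on $(-\infty,a]$. By \eqref{eq:quad}, $(\Pi_h-\Pi_*)*w_{k+1,l}=O(h^2)$ there. Telescoping the difference of the powers shows that the second summand is $O(h^2)$ as well. This proves $\mathcal E_1=O(h^2)$ on $K$, which is the first half of (ii).

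In $\mathcal E_0$ only the term $k=1$ is left. Let $\mathcal N$ be the restriction to $[0,a]$ of the measure $U*U+h^{-1}\sum_{z\in\Zh}|e_2(z)|\delta_z$. From $\Pi_h(\{y\})\lesssim\Pi_*([y-h,y+h])$ and \eqref{eq:quad},
\begin{equation}\label{eq:master}
|V_h(x)-W(x)|\lesssim h^2+h\iint\one_{\{|x-r-z|\le h\}}\,\Pi_*(dr)\,\mathcal N(dz).
\end{equation}
For closed intervals $J$ of length $2h$ we have
\[
\mathcal N([0,a])\lesssim1,\qquad\mathcal N(J)\lesssim R(h)/h,\qquad\mathcal N(J\cap[16\eps,a])\lesssim h.
\]
For the part involving $e_2$, these are Propositions~\ref{prop:near} and~\ref{prop:far}. For $U*U$ they follow from Lemma~\ref{lem:U}(ii); note that $(U*U)((z-3h,z])$ is the mass which $(\delta_0-\delta_{3h})*U*U$ gives to $(-\infty,z]$.

Summing \eqref{eq:master} over $x$ and using the first bound completes (ii). The second bound gives (iv). For (iii), split the double integral at $z=16\eps$. Below this level, integrate first in $r$ and use the bounded density. Above it, integrate first in $z$ and use the third bound. Both parts are $O(h)$. \qed

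\subsection{Finite variation paths: proof of Theorem~\ref{thm:main}(v)}\label{sub:FV}
Here $\phi\asymp1$ and $S\le5h\int_{(0,5h]}r\,\Pi(dr)=o(h)$, so $\theta=1$. Note that $h^2\le hg(1/h)\lesssim R^\sharp(h)$. Write $V_h^\sharp=\mathcal PV_h$. The operator $\mathcal P$ preserves affine functions. With $z:=e^{-\beta h}$, its symbol is $\hat{\mathcal P}=z(3-z)^2/4=1+O(h^2|\beta|^2)$.

The expansion \eqref{eq:exp} holds for $V_h^\sharp-W$ once $e_k$ is replaced by $e_k^\sharp:=\mathcal Pu_k-w_k=\mathcal Pe_k+(\mathcal P-1)w_k$. By the bounds on $e_k$ and $w_k''$ already used, all terms other than $k=1$ are $O(h^2)$ on $K$. It remains to bound $e_2^\sharp$ and $(\Pi_h-\Pi_*)*w_2$.

We compare with the pure drift. Let $A_*:=\mu_0\beta$ and $B_*:=\mu_0(\beta+N)=\mu_0(1-z)(3-z)/(2h)$. Then $\hat{\mathcal P}/B_*^2=h^2z/(\mu_0^2(1-z)^2)$ is the lattice transform of $x^+/\mu_0^2$, whose Laplace transform is $A_*^{-2}$. So \eqref{eq:inv} holds for $e_2^\sharp$ with the symbol
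\[
m^\sharp:=\omega\hat{\mathcal P}\,\frac{(B_*-B_0)(B_*+B_0)}{B_0^2B_*^2}-\frac{(A_*-A_0)(A_*+A_0)}{A_0^2A_*^2}.
\]
For $\Re\beta\ge\gamma$,
\begin{equation}\label{eq:g}
|A_0-A_*|=\Big|q_\eps+\int_{(0,\eps]}(1-e^{-\beta r})\Pi(dr)\Big|\lesssim|\beta|g(|\beta|).
\end{equation}
By \eqref{eq:D0}, the difference $(B_0-B_*)-(A_0-A_*)=D_0-\mu_0N$ equals
\[
-q_1M+\int_{(\eps,1]}(N_r-rN)\Pi(dr)+\int_{(5h,\eps]}(F_r-rN)\Pi(dr)+F_0-N\int_{(0,5h]}r\,\Pi(dr).
\]
On the support of $\omega$, every term here is $O(h^2|\beta|^3g(|\beta|))$. Indeed $|F_0|\lesssim hS|\beta|^3$, and $|F_r-rN|\lesssim h^2r|\beta|^3$ by \eqref{eq:K}. If $r|\beta|\ge1$, then \eqref{eq:quad} and \eqref{eq:Nr} improve the latter bound to $h^2|\beta|^2$.

Furthermore $A_0,B_0,A_*,B_*$ are all comparable to $|\beta|$ in modulus there, and $B_0/A_0$ and $B_*/A_*$ are $1+O(h^2|\beta|^2)$. Comparing the two fractions factor by factor gives $|m^\sharp|\lesssim(h^2\wedge|\beta|^{-2})g(|\beta|)$. Hence $e_2^\sharp=O(R^\sharp(h))$ on $[0,a]$.

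Finally write $U=\mu_0^{-1}\delta_0+U^\circ$ and $w_2(x)=x^+/\mu_0^2+w^\circ(x)$. Then $(w^\circ)''=U^\circ*(U+\mu_0^{-1}\delta_0)$. For $x\in\Zh$ the function $(x-\cdot)^+$ is affine on every lattice cell, so by \eqref{eq:mom} it contributes $O(h^2)$ to $(\Pi_h-\Pi_*)*w_2$. For an interval $J\subset[0,a]$ of length at most $2h$, log-concavity of $W_0$ and \eqref{eq:g} give
\[
U^\circ(J)\lesssim U^\circ((0,2h])\le e^2\big(\hat U(1/h)-\mu_0^{-1}\big)\lesssim g(1/h).
\]
By \eqref{eq:quad}, $w^\circ$ contributes $O(hg(1/h))$. \qed

\section{Sharpness of the rates}\label{sec:lower}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $X^\pi$, the functions $A_0$ and $B_0$ do not depend on $\pi$. The proofs of Theorem~\ref{thm:main}(iv) and (v) use $\Pi_*$ only through its total mass. So those bounds are uniform in $\pi$, which gives the last assertion.

Let $f_k$ have Laplace transform $(\psi_\alpha-q-1)^{-k}$. Two jumps drawn from $\pi$ sum to more than $2$, so the geometric expansion reduces to
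\[
W(2)=f_1(2)-\int f_2(2-r)\,\pi(dr).
\]
For large $\beta$, $\hat f_2$ is an absolutely convergent series of negative powers of $\beta$. It begins with $\beta^{-2}+2\beta^{\alpha-3}$ if $\alpha<1$, and with $\beta^{-2\alpha}$ if $\alpha>1$. Termwise inversion gives $f_2(t)=C_0t+C_1t^p+o(t^p)$ as $t\downarrow0$, with $C_1>0$.

We may assume that the degree $n$ of the method is at least $1$. Since $1<p<2$, the function $u^p$ is not a polynomial. So there are probability measures $\varpi_\pm$ on $(0,1/2)$ with equal moments up to order $n$ and different $p$-th moments. Let $\pi_{h,\pm}$ be their images under $u\mapsto2-hu$. At mesh $h$ the method returns the same output for both. The two values of $W(2)$, however, differ by at least $ch^p$, for some $c>0$ and all small $h$. This proves the first assertion.

For the second, let $h_m:=2^{-m}$, take independent fair signs $\epsilon_m$, and put
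\[
\pi:=\sum_{m\ge1}\frac{\pi_{h_m,\epsilon_m}}{m(m+1)}.
\]
The output at mesh $h_m$ depends only on $\epsilon_1,\dots,\epsilon_{m-1}$. For large $m$, reversing $\epsilon_m$ changes $W(2)$ by at least $ch_m^p/(m(m+1))$. So, with probability at least $1/2$, $\mathrm{err}(\pi,h_m)$ is at least half of this number. By Fatou's lemma, with probability at least $1/2$ this happens for infinitely many $m$.
\end{proof}

\section{The leading error term of the earlier chain}\label{sec:old}
\begin{proof}[Proof of Theorem~\ref{thm:old}]
Let $\nabla:=\nabla_1+\iota h\nabla_2$. The Laplace exponent of the chain of \cite[Section~2.1]{MVJ} is
\[
\tilde\psi^h=\mu\nabla+\xi(h/2)\nabla_2+\int_{(h/2,\infty)}\big(e^{-\beta[r]}-1+[r]\one_{\{r\le1\}}\nabla\big)\Pi(dr).
\]
We reuse the notation of Subsection~\ref{sub:method}, now with $B:=\tilde\psi^h-q$ and $Q_r:=\delta_{[r]}$. Thus
\[
B_0=\mu_h\nabla+\xi(h/2)\nabla_2+\int_{(h/2,\eps]}\big(e^{-\beta[r]}-1+[r]\nabla\big)\Pi(dr)-q_\eps,\qquad\mu_h=\mu+\kappa(\eps)+O(h).
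\]
Formulae \eqref{eq:exp} and \eqref{eq:inv} remain valid. The two errors to be estimated are $\mathcal E_0(x)$ and $q\mathcal E_1(x)+\frac12qh\tilde W_h(x-h)$.

\emph{Step 1: the difference.} We have $e^{-\beta r}-1+\beta r=\beta^2\int_0^r(r-y)e^{-\beta y}dy$. Also $\nabla-\beta=h\beta^2\hat\tau$, with $\tau$ of mass $\iota/2$ and supported in $[-h,h]$. So a jump size $r\in(h/2,\eps]$ contributes to $D_0/\beta^2$ the transform of a measure on $[-2r,2r]$, with variation $O(hr)$ and mass $\frac12([r]^2-r^2+\iota h[r])$. The Gaussian part and the jumps $r\le h/2$ contribute a measure on $[-h,h]$, with variation at most $\xi(h/2)$ and mass zero. Subtracting the masses at the origin, we obtain
\begin{equation}\label{eq:old}
D_0=\tfrac12v_h\beta^2+h\beta^2\hat\rho+h(\beta\hat\tau+\beta^2\hat\tau),
\end{equation}
with $\rho$ balanced at level $h/2$. Since $hrs\lesssim r\wedge sr^2$ when $r>h/2$ and $hs\le5$, we also have
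\begin{equation}\label{eq:v}
|v_h|s\lesssim\phi(s)\qquad(0<s\le5/h).
\end{equation}
Differentiating $B_0$, and using $|\nabla'-1|\lesssim h|\beta|$, gives $|B_0'|\lesssim\phi(|\beta|)\Theta$ for $1\le|\beta|\le5/h$.

\emph{Step 2: coercivity.} Let $v=sh\in(0,\pi]$ and $j=[r]/h$. At $\beta=is$, the imaginary part minus the real part of the integrand in $B_0$ is
\[
(1-\cos jv)+(j\sin v-\sin jv)+\iota j(1-\cos v).
\]
All three terms are nonnegative. If $jv\le\pi$, the first is at least $2(jv/\pi)^2$. If $jv>\pi$ and $\iota=1$, the sum is at least $jv/\pi$, because $\sin v+1-\cos v\ge2v/\pi$. In addition $-\xi(h/2)\nabla_2\gtrsim\xi(h/2)s^2$, which suffices by itself when $\sigma>0$. Hence
\[
\Im B_0(is)-\Re B_0(is)\ge cs\phi(s)-Cs\qquad(1\le s\le\pi/h).
\]
As $\phi$ is unbounded, the derivative bound gives $|B_0|\gtrsim|\beta|\phi(|\beta|)$ on the line for large $s\le\pi/h$. For bounded $s$ the same follows from $D_0\to0$. Conjugation and periodicity extend the bound to $h|s|\le3\pi/2$. In particular, \eqref{eq:contour} holds for this chain too.

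\emph{Step 3: expansion of $e_{k,l}$.} We claim that
\begin{equation}\label{eq:claim}
e_{k,l}=-\tfrac k2v_hw_{k+1,l}''+o(|v_h|)+O(h),
\end{equation}
uniformly on $K$ if $(k,l)=(1,0)$, and uniformly on $[0,a]$ otherwise. In the first case, \eqref{eq:old} and \eqref{eq:rho} give, on $\Gamma\cap\{h|s|\le\pi\}$,
\[
B_0^{-1}-A_0^{-1}=-\tfrac12v_h\beta^2A_0^{-2}+O\big((h+v_h^2)|\beta|^2\big).
\]
Since $|e^{\beta x}|\lesssim|\beta|^{-4}$ on $\Gamma$ and $v_h\to0$, the claim follows from \eqref{eq:contour}.

Let $k+l\ge2$. On the support of $\omega$, the ratio $d=D_0/A_0$ satisfies $|d|\lesssim|\beta|(h+|v_h|/\phi(|\beta|))\lesssim1$ and $|1+d|\asymp1$. Hence
\[
m_{k,l}=-k\omega\beta^{-l}A_0^{1-k}\frac{D_0}{A_0^2}+E,\qquad\int|E|\,ds\lesssim h+v_h^2\int_0^{5/h}\phi^{-2}ds.
\]
By \eqref{eq:v}, for every fixed $n\ge1$ and $v_h\neq0$,
\[
|v_h|\int_0^{5/h}\phi^{-2}ds\le|v_h|\int_0^{n/|v_h|}\phi^{-2}ds+C/n.
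\]
The first term on the right tends to $0$, since $\phi\to\infty$. So $\int|E|\,ds=O(h)+o(|v_h|)$.

By \eqref{eq:old} and Lemma~\ref{lem:U}(iii), $D_0/A_0^2$ is the transform of $\frac12v_hU*U$ plus a measure of norm $O(h)$. Also $\beta^{-l}A_0^{1-k}$ is the transform of a function which is $O(e^{\gamma x})$ and continuous except possibly at $0$. Its convolution with $U*U$ is $w_{k+1,l}''$. This is continuous on $\mathbb R$, because $U$ has no atoms. The factor $\omega$ acts as an approximate identity, and \eqref{eq:claim} follows.

\emph{Step 4: summation.} Insert \eqref{eq:claim} in \eqref{eq:exp}. The second summands are $O(h)$, since $|[r]-r|\le h/2$ and $w_{k+1,l}$ is locally Lipschitz on $\mathbb R$ for $k\ge1$. In the first summands, uniform continuity allows us to replace $\Pi_h$ by $\Pi_*$ at a cost of $o(|v_h|)$. Thus, on $K$,
\[
\mathcal E_l=-\tfrac12v_h\sum_{k\ge0}(-1)^k(k+1)\,\Pi_*^{*k}*w_{k+2,l}''+o(|v_h|)+O(h).
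\]
The series has transform $\beta^{2-l}/A^2$. It is therefore $W'*W'$ for $l=0$ and $W*W'$ for $l=1$. The ratio $W'/W$ is nonincreasing, and it is positive because $W$ is strictly increasing. So $W'$, and with it $W'*W'$, is bounded away from $0$ and $\infty$ on compact subsets of $(0,\infty)$.

Finally, let $\sigma=0$ and let $\Pi$ have a nonincreasing density on $(0,1]$. On the cell $\{[r]=jh\}$, the integrand defining $v_h$ is decreasing, with Lebesgue average $(j-\frac1{12})h^2$. By Chebyshev's integral inequality, each cell contained in $(0,1]$ contributes at least $\frac h2\int r\,\Pi(dr)$, the integral being over that cell. The last, incomplete cell contributes $O(h^2)$. Hence $v_h\asymp h\kappa(h/2)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}
\noindent(1) Given its coefficients, \eqref{eq:rec} takes $O((x/h)^2)$ operations. Consider a process with $\sigma=0$, jumps of index $\alpha\in(1,2)$ and a nonincreasing L\'evy density. Accuracy $\delta$ now costs $O(\delta^{-1})$ operations. By Theorem~\ref{thm:old}, the earlier chain needs order $\delta^{-2/(2-\alpha)}$ with the same recursion.

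\noindent(2) The numbers $5$ and $11$ in the construction were chosen to make Lemma~\ref{lem:pos} easy to verify, and have not been optimised. When $\theta=1$, the chain depends on $q$ through a drift correction of order $h$.

\noindent(3) We have not determined whether the logarithms in the two borderline rows of the table are necessary. They arise only when $\Pi$ fails to have a bounded density near $K$.

\end{document}
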